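\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\6}{\partial}
\newcommand{\cD}{{\mathcal D}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

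\begin{document}

\begin{center}
{\LARGE\bf Potentials on K\"ahler coverings and\\[3mm]
Vaisman's conjecture for threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
A Hermitian form $\omega$ is locally conformally K\"ahler (LCK) if
$d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$. Vaisman
conjectured that a compact LCK manifold with the topology of a K\"ahler
manifold is K\"ahler. We prove this in complex dimension 3, using only the
real cohomology ring: on any compact LCK threefold,
$[\theta]\cup x\cup y=0$ for all $x,y\in H^2(M,\R)$. In any dimension
$n\geq 3$, we show that $[\theta]$ annihilates all products of $2n-1$
classes of degree one. This gives the conjecture for the cohomology rings of
K\"ahler manifolds of maximal Albanese dimension.
\end{minipage}
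}

\tableofcontents

\section{Introduction}

\subsection{Topology of LCK manifolds}

Let $M$ be a compact connected complex manifold, $\dim_\C M=n>1$. A
Hermitian form $\omega_0$ on $M$ is {\bf locally conformally K\"ahler} (LCK)
if $d\omega_0=\theta\wedge\omega_0$, where $\theta$ is a closed 1-form,
{\bf the Lee form}. On the smallest covering $\tilde M$ where
$\theta=-d\tau$ is exact, the form $e^\tau\omega_0$ is K\"ahler. The deck
group of this covering is {\bf the monodromy group}; it is free abelian and
acts by homotheties. If $[\theta]=0$, then $\omega_0$ is conformal to a
K\"ahler form on $M$. Otherwise the LCK structure is called {\bf strict}.

In 1980 Vaisman proved that a compact complex manifold cannot carry both a
K\"ahler metric and a strict LCK metric. He conjectured that the reason is
topological: a compact LCK manifold which satisfies the topological
conditions of a K\"ahler manifold should be K\"ahler (\cite{Va}; see also
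\cite[Chapter 2]{DO}). For surfaces this is true, because a surface with even
$b_1$ is K\"ahler. In dimension 3 the parity of Betti numbers is no longer
sufficient: Oeljeklaus and Toma found strict LCK threefolds with
$b_1=b_5=2$ and $b_3=0$ (\cite{OT}).

We prove Vaisman's conjecture for threefolds. The obstruction lies in the cup
product.

\begin{theorem}\label{main}
Let $(M,\omega_0,\theta)$ be a compact LCK manifold, $\dim_\C M=3$. Then
\[
[\theta]\cup x\cup y=0\qquad\text{for all }x,y\in H^2(M,\R).
\]
\end{theorem}

\begin{corollary}\label{vaisman}
Let $M$ be a compact LCK threefold. Suppose that the multiplication
$x^2:\,H^1(M,\R)\to H^5(M,\R)$ is injective for some $x\in H^2(M,\R)$. Then
the metric of $M$ is globally conformal to a K\"ahler metric. By the hard
Lefschetz theorem, this applies whenever the graded ring $H^*(M,\R)$ is
isomorphic to that of a compact K\"ahler manifold. \hfill$\blacksquare$
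\end{corollary}

For example, $T^6$, $T^2\times\C P^2$ and $T^2\times K3$ carry no strict LCK
metric, for any choice of a complex structure. Nothing is assumed here about
the rank of the monodromy group, the Morse--Novikov class of $\omega_0$, or
the existence of a potential.

Most of the proof works in any dimension and gives the following.

\begin{theorem}\label{general}
Let $(M,\omega_0,\theta)$ be a compact LCK manifold, $\dim_\C M=n\geq3$.
Let $P\in H^{2n-1}(M,\R)$ be a product of classes of degree one and of at
most two classes of closed real $(1,1)$-forms. Then $[\theta]\cup P=0$.
\end{theorem}

\begin{corollary}\label{albanese}
Let $M$ be a compact LCK manifold, $\dim_\C M\geq 3$. Suppose that
$H^*(M,\R)\cong H^*(Y,\R)$ as graded rings, where $Y$ is a compact K\"ahler
manifold whose Albanese map is generically finite. Then the metric of $M$ is
globally conformal to a K\"ahler metric.
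\end{corollary}

\pf Let $\sigma$ be the pullback to $Y$ of a flat K\"ahler form on the
Albanese torus. It is semipositive, generically positive, and its class is a
sum of products of classes of degree one. For any non-zero harmonic 1-form
$a$ on $Y$ we have $\int_Ya\wedge Ia\wedge\sigma^{n-1}\neq0$. Therefore
Theorem \ref{general} forces $[\theta]=0$. \done

\begin{remark}
We do not settle the conjecture in general when $n\geq4$. Our argument can
handle any number of factors of degree one, but only two factors of degree
two.
\end{remark}

\subsection{LCK manifolds with potential}

\begin{definition}
An LCK manifold has {\bf an automorphic potential} if the K\"ahler form of
$\tilde M$ equals $dd^c\phi$, where $\phi>0$ and every deck transform
multiplies $\phi$ by a constant.
\end{definition}

Ornea and Verbitsky proved that $M$ admits a metric with automorphic
potential if and only if some LCK metric on $M$ has a holomorphic conformal
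flow whose lift to $\tilde M$ is not isometric (\cite{OV3}). The topology of
these manifolds is well understood (\cite{OV2}). If $n\geq3$ and the
monodromy is $\Z$, then $\tilde M$ is the complement of a point in a Stein
variety (\cite{OV1}). In this case Theorem \ref{main} follows from a theorem
of Durfee and Hain (\cite{DH}): on the link of an isolated $n$-dimensional
singularity, the product $H^k\times H^l\to H^{k+l}$ vanishes when
$k,l<n\leq k+l$.

A general LCK manifold has no flow and no potential, and no singularity is
attached to it. The recent general results concern its complex structure.
Pan, Sheng and You proved that the weight bundle is pseudoeffective
(\cite{PSY}), and they, as well as Gentili and Otiman (\cite{GO}), showed
that a strict LCK manifold has no strongly Gauduchon metric. Restrictions on
the fundamental group were found by Kokarev and Kotschick (\cite{KK}) under
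an additional hypothesis on the metric.

\subsection{Potentials which are not automorphic}

We replace the automorphic potential by functions which exist on every strict
LCK manifold. Let $\omega$ be the K\"ahler form of $\tilde M$. For any $D$ we
find a function $u$ with $\omega+dd^cu\geq0$ which equals $-D$ for
$\tau\ll0$ and vanishes for $\tau\gg0$. The volume of $\{u<0\}$, suitably
normalized, is bounded independently of $D$ (Section \ref{deep}). We then
show that cohomology classes of $M$ have uniformly bounded representatives
for metrics of the form $\omega+dd^cu$ (Section \ref{estimates}). On the
other hand, such a metric can be chosen to admit a cut-off function whose
gradient is $O(D^{-1/2})$. This gradient represents the Lee class, so the
products in question are $O(D^{-1/2})$, hence zero (Section \ref{products}).

Several techniques are borrowed. The use of a Monge--Amp\`ere equation
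together with duality to produce a current with a prescribed lower bound is
due to Chiose \cite{Ch} and Popovici \cite{Po}, after Demailly and P\u aun
\cite{DP}. The approximation of envelopes in Lemma \ref{MA} is Berman's
\cite{Be}; a different volume comparison on LCK manifolds is used in
\cite{PSY}. The regularization in Lemma \ref{reg} adapts that of B\l ocki and
Ko\l odziej \cite{BK}. Analytic continuation in the weight, used in
Lemma \ref{hodge}, goes back to Taubes \cite{Ta} and also appears in the
recent work on class VII surfaces (see \cite{Li}).

\section{The K\"ahler covering as a leaf of a foliation}

\subsection{Notation}

Both theorems are trivial when $[\theta]=0$. From now on $M$ is strict and
$n\geq3$. We put $d^c=\sqrt{-1}(\bar\6-\6)$ and define $\alpha^c$ for real
1-forms by $(df)^c=d^cf$. By Gauduchon's theorem (\cite{Ga}), after a
conformal change we may assume that $dd^c\omega_0^{n-1}=0$. Then the forms
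$dd^cf\wedge\omega_0^{n-1}$ are exactly the top forms on $M$ with integral
zero.

The function $\tau$ is not proper unless the monodromy is $\Z$. For this
reason we work on $X:=M\times\R$, with coordinate $t$ on $\R$. This space is
foliated by the images of the maps
\[
\tilde M\to X,\qquad p\mapsto(\pi(p),\tau(p)+s),\qquad s\in\R,
\]
where $\pi$ is the covering map. {\em All forms, currents and differential
operators on $X$ are taken along the leaves.} Thus $dt=-\theta$, and
$\omega:=e^t\omega_0$ is K\"ahler on each leaf. We put
\[
\int F\,\omega_0^n:=\int_\R\int_MF(\cdot,t)\,\omega_0^n\,dt .
\]
Over a chart of $M$ with coordinates $z$, the space $X$ has coordinates
$(z,s)$, and this is the integral over the plaques $s=\mathrm{const}$
followed by integration in $s$. Hence Stokes' formula holds for compactly
supported forms. Fix a smooth function $\zeta(t)$ with values in $[0,1]$,
equal to $1$ for $t\leq0$ and to $0$ for $t\geq1$. Cutting off with its
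translates, we see that $\int d\beta=0$ whenever $d\beta$ is integrable and
the $\omega_0$-norm of $\beta$ tends to zero as $t\to\pm\infty$.

We write
\[
\omega_u:=\omega+dd^cu,\qquad
\Delta f:=\frac{dd^cf\wedge\omega^{n-1}}{\omega^n},\qquad
\rho:=\frac1{1+e^t}.
\]
The norms defined by $\omega$, $\omega_0$ and $\omega_u$ are denoted by
$|\cdot|$, $|\cdot|_0$ and $|\cdot|_u$. The positive constants $c,C$ depend
only on $M$ and on the forms fixed in each statement, unless we say otherwise.
The Gauduchon condition means that
\begin{equation}\label{gaud}
\Delta e^{(1-n)t}=0,\quad\text{that is,}\quad
dd^ct\wedge\omega_0^{n-1}=(n-1)\,\theta\wedge\theta^c\wedge\omega_0^{n-1}.
\end{equation}

\begin{definition}
A {\bf weak potential} is a distribution $u\leq0$ on $X$ such that
$dd^cu\geq-b\,\omega$ for a measurable function $b$ with $0\leq b\leq2$. Its
{\bf size} is
\[
N(u):=\inf_b\int\big(\rho^{3/2}|u|+\rho\,b\big)\,\omega^n .
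\]
A smooth function $u\leq0$ on $X$ is {\bf admissible} if
$\omega_u\geq\frac12\omega$, $u=0$ for $t\gg0$, and $u$ is constant for
$t\ll0$.
\end{definition}

The size is a convex function of $u$. For admissible $u$ we have
$|dd^cu|\leq C(\Delta u+2b)$ and
$\int\rho\,\Delta u\,\omega^n=\int u\,\Delta\rho\,\omega^n$. Since
$|\Delta\rho|\leq C\rho^2$, this gives
\begin{equation}\label{hess}
\int\rho\,|dd^cu|\,\omega^n\leq CN(u).
\end{equation}

\subsection{The Poisson equation}

Let $\cD$ be the space of Borel functions on $X$ which are smooth along the
leaves and are $O(\rho^{n-1})$, together with each of their leafwise
derivatives measured by $\omega_0$. Let $H$ be the Hilbert space of
measurable functions with finite norm
\[
\|\xi\|_H^2:=\int\big(e^{-t}\xi^2+|d\xi|^2\big)\,\omega^n .
\]

\begin{lemma}\label{hardy}
(i) For $\xi\in\cD$ one has $\|\xi\|_H^2\leq C\int|d\xi|^2\omega^n$.

\noindent (ii) Let $u\leq0$ be a bounded function which vanishes for $t\gg0$
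and is constant for $t\ll0$. If $\Delta u\geq-b$, with $b\geq 0$, then
$\int\rho^{3/2}|u|\,\omega^n\leq C\int b\,\omega^n$.
\end{lemma}

\pf By \eqref{gaud}, the function $\Delta e^{-t/2}$ is non-positive and not
identically zero. By the maximum principle, the elliptic operator
$p\mapsto e^{3t/2}\Delta(pe^{-t/2})$ on $M$ is invertible, and there is
$p>0$ such that $q:=pe^{-t/2}$ satisfies $\Delta q=-e^{-3t/2}$. Then (i)
follows from
\[
\int\frac{-\Delta q}{q}\,\xi^2\omega^n
=\int d\Big(\frac{\xi^2}{q}\Big)\wedge d^cq\wedge\omega^{n-1}
\leq\int d\xi\wedge d^c\xi\wedge\omega^{n-1}.
\]
The function $q_1:=q/(1+q)$ lies between $0$ and $1$, and
$\Delta q_1\leq(1+q)^{-2}\Delta q\leq-c\rho^{3/2}$. Since
$\int\Delta u\,\omega^n=0$, we obtain
\[
c\int\rho^{3/2}|u|\,\omega^n\leq\int u\,\Delta q_1\,\omega^n
=\int(q_1-1)\,\Delta u\,\omega^n\leq\int b\,\omega^n .
\]
This proves (ii). \done

\begin{lemma}\label{poisson}
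Let $u$ be admissible, and $F$ a smooth compactly supported real
$(n,n)$-form on $X$. Then $dd^c\gamma\wedge\omega_u^{n-1}=F$ for some
$\gamma\in\cD$.
\end{lemma}

\pf Here the constants may depend on $u$ and $F$. By linearity we may assume
that $F\leq0$. Choose $T$ such that $F$ and $du$ vanish outside
$\{|t|\leq T\}$. On a smooth relatively compact domain $W$ in a leaf, let
$\gamma_W\geq0$ be the solution with zero boundary values, extended by zero.
It increases with $W$. Its maximum $m$ is attained at a point $p$ with
$|t(p)|\leq T$, and $\gamma_W\leq m\,e^{(1-n)(t-T)}$ for $t\geq T$, by
\eqref{gaud}.

The function $g:=m-\gamma_W\geq0$ satisfies
$dd^cg\wedge\omega_u^{n-1}\leq-F$, vanishes at $p$, and is at least $m/2$
where $t\geq T+1$. Since $\theta$ is not exact, $p$ is joined to
$\{t=T+2\}$ by a path of bounded length in its leaf. The weak Harnack
inequality, applied along this path, gives $m\leq C$, uniformly in $W$ and in
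the leaf.

Therefore $\gamma:=\sup_W\gamma_W$ solves the equation and is
$O(\rho^{n-1})$. It does not depend on the parametrization of the leaf, and it
is Borel because $\gamma_W$ depends continuously on $s$. For $|t|\geq T$ the
equation reads $dd^c\gamma\wedge\omega_0^{n-1}=0$, so the bounds on the
derivatives follow from the Schauder estimates. \done

\section{Deep potentials of bounded size}\label{deep}

\subsection{A Monge--Amp\`ere equation}

We use the following existence theorem.

\begin{theorem}\label{GL}
(\cite[Theorem 1.1]{GL}) Let $(\bar W,\omega)$ be a compact Hermitian
manifold with smooth boundary, and $\psi>0$ a smooth function on
$\bar W\times\R$. Suppose that a smooth function $v$ satisfies $\omega_v>0$
and $\omega_v^n\geq\psi(\cdot,v)\,\omega^n$. Then there is
$f\in C^\infty(\bar W)$ such that $\omega_f>0$,
$\omega_f^n=\psi(\cdot,f)\,\omega^n$, and $f=v$ on $\6W$.
\hfill$\blacksquare$
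\end{theorem}

We also use three standard facts on bounded functions $u$ with
$\omega_u\geq0$ (\cite{BT}, \cite[Chapter 3]{GZ}). The powers $\omega_u^j$
are continuous along increasing sequences. If $u\leq0$, then
$\omega_u^n\leq\omega^n$ on $\{u=0\}$. Finally, the mass of $dd^cu\wedge R$
on a ball, for a closed positive current $R$, is at most
$C(1+\sup|u|)$ times the mass of $R$ on a larger ball (the
Chern--Levine--Nirenberg inequality).

\begin{lemma}\label{MA}
Let $D\geq2$, and let $\mu\geq0$ be a smooth compactly supported
$(n,n)$-form on $X$ with $\int\mu\leq1$. There is a Borel function
$u:\,X\to[-D,0]$, equal to $-D$ for $t\ll0$ and to $0$ for $t\gg0$, with the
following properties.
\begin{description}
\item[(i)] $\omega_u\geq0$ and $N(u)\leq C$, where $C$ depends neither on $D$
nor on $\mu$.
\item[(ii)] The absolutely continuous part $\sigma$ of $\omega_u$ satisfies
$\sigma^n\geq\mu$ almost everywhere on $\{u>1-D\}$.
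\end{description}
\end{lemma}

\pstep Take $T$ large, and put
\[
h:=-D\,\zeta(t+T+1),\qquad v:=-D\,\zeta(t-T).
\]
Then $v\leq h$, $\omega_v\geq\frac12\omega$, and $v=-D$ on the support of
$\mu$. Choose $A\geq1$ with $\omega_h\leq A^{1/n}\omega$. Let $g$ be a smooth
non-decreasing function, equal to $0$ on $(-\infty,-D]$ and to $1$ on
$[1-D,\infty)$. For $k\geq1$ and a smooth relatively compact domain $W$ in a
leaf, consider the problem
\[
\omega_f^n=g(f)\,\mu+Ae^{k(f-h)}\omega^n,\qquad
f|_{\6W}=v_k:=v-k^{-1}\log(2^nA).
\]
Since $v_k$ is a subsolution, Theorem \ref{GL} gives a solution $f_{W,k}$.
The right hand side is strictly increasing in $f$. By the maximum principle,
the solution is unique, depends continuously on $s$, satisfies
$v_k\leq f_{W,k}\leq h$, and increases with $W$ and with $k$.

Let $u$ be the leafwise upper semicontinuous regularization of
$\sup_{W,k}f_{W,k}$. It is a well defined Borel function on $X$, with
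$v\leq u\leq h$ and $\omega_u\geq0$. The currents $\omega_u^j$ are limits of
the forms $\omega_{f_{W,k}}^j$, hence they depend measurably on the leaf. On
the leafwise open set $\{u<h\}$, the last term of the equation tends to zero
locally uniformly, so that
\begin{equation}\label{upper}
\omega_u^n\leq\mu\quad\text{on }\{u<0\}\cap\{t>-T\}.
\end{equation}
Near any point where $\sup f_{W,k}>1-D$, we eventually have
$\omega_{f_{W,k}}^n\geq\mu$. This inequality is equivalent to the linear
inequalities
$\omega_{f_{W,k}}\wedge\beta^{n-1}\geq(\mu/\beta^n)^{1/n}\beta^n$ for all
Hermitian forms $\beta$. These pass to the weak limit, which proves (ii).

\step2 We bound the volume of $\{u<0\}$. Let $\zeta_0(t)\geq0$ be a compactly
supported cut-off function, equal to $1$ on $[-2T,0]$, with transitions of
length one. Since $dd^c\omega_0^{n-1}=0$,
\[
\int\zeta_0\,\omega_u\wedge\omega_0^{n-1}
=\int\zeta_0\,e^t\omega_0^n+\int u\,dd^c(\zeta_0\,\omega_0^{n-1})\leq CD,
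\]
where $C$ does not depend on $T$. Apply the Chern--Levine--Nirenberg
inequality on each plaque and integrate in $s$. This gives
\[
\int_{\{-T\leq t\leq-T/2\}}\omega_u^j\wedge\omega_0^{n-j}\leq CD^j,
\qquad1\leq j\leq n-1 .
\]
Put $\zeta_T:=1-\zeta(2+2t/T)$. This function vanishes for $t\leq-T$, equals
$1$ for $t\geq-T/2$, and $|dd^c\zeta_T|_0\leq C/T$. Therefore
\[
\Big|\int\zeta_T(\omega_u^n-\omega^n)\Big|
=\Big|\int u\,dd^c\zeta_T\wedge\sum_{j=0}^{n-1}\omega_u^j\wedge\omega^{n-1-j}\Big|
\leq\frac{CD^n}T\leq1,
\]
provided that $T$ was chosen large enough. On $\{u=0\}$ we have
$\omega_u^n\leq\omega^n$. Together with \eqref{upper}, this gives
$\int_{\{u<0\}}\zeta_T\,\omega^n\leq\int\mu+1\leq2$. The set $\{t\leq0\}$ has
finite volume, hence $\int_{\{u<0\}}\omega^n\leq C$.

\step3 Let $z_0$ be a point of $\{u=0\}$ which is a density point of this set
in its plaque. The functions $r^{-2}u(z_0+rz)$ are non-positive, vanish at
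$0$, and their complex Hessians are uniformly bounded below. Hence they are
precompact in $L^1_{loc}$. They tend to zero in measure as $r\to0$, and
therefore in $L^1_{loc}$. It follows that the absolutely continuous part of
$dd^cu$ vanishes almost everywhere on $\{u=0\}$. The singular part is
positive, so $dd^cu\geq-b\,\omega$, where $b$ is the characteristic function
of $\{u<0\}$. Now Step 2 and Lemma \ref{hardy} (ii) give $N(u)\leq C$. \done

\subsection{Regularization}

The next lemma turns a weak potential into an admissible function. It also
produces the cut-off function with small gradient.

\begin{lemma}\label{reg}
Let $D\geq1$, and let $u$ be a weak potential with $N(u)\leq K$ and
$u\leq-5D$ for $t\ll0$. For each sufficiently small $\epsilon>0$ there are an
admissible function $U$ and a smooth function $\chi$, equal to $1$ for
$t\ll0$ and to $0$ for $t\gg0$, with the following properties. Put
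$S:=\{d\chi\neq0\}$.
\begin{description}
\item[(i)] $N(U)\leq C$, \ $\int_S\rho^{3/2}\omega^n\leq C$, \ and \
$|d\chi|_U\leq CD^{-1/2}$.
\item[(ii)] Suppose that $u$ is a function, $\omega_u\geq0$, and $\sigma$ is
the absolutely continuous part of $\omega_u$. In any compact set, the points
where $u>-D$ and the inequality $\omega_U\geq c\,\sigma$ fails form a set whose
measure tends to zero with $\epsilon$.
\item[(iii)] Suppose that $\alpha=a+d\xi$, where $a$ is a smooth real 1-form
on $M$ and $\|\xi\|_H\leq K$, and that
$\alpha\wedge\alpha^c\leq K(2\omega+dd^cu)$. Then there is a smooth function
$\xi'$ such that $\int|d\xi'|^2\omega^n\leq C$ and $|a+d\xi'|_U\leq C$
on $S$.
\end{description}
The constants $c,C$ may depend on $K$ and $a$, but not on $D$, $u$ or
$\epsilon$.
\end{lemma}

\pstep Put $\Lambda:=\log(1/\epsilon)$ and $t_1:=(2-\frac1n)\Lambda$. Below,
$o(1)$ refers to $\epsilon\to0$, all the other data being fixed. First convolve
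$u$, $b$, $\xi$ in the variable $t$ at scale $\epsilon$, keeping the same
notation. Then the restrictions to all leaves are defined, and
$\Xi:=3\omega+dd^cu$ is a positive current on each leaf. In case (iii),
$\alpha\wedge\alpha^c\leq K\,\Xi$ by convexity.

Choose a finite atlas of $M$ and smooth functions $\phi_i\geq0$, compactly
supported in the charts, with $\sum\phi_i^2=1$. Let $u_i,b_i,\xi_i,\Xi_i$
denote the convolutions at scale $\epsilon$ along the plaques of the $i$-th
chart. At a given point we only consider those $i$ for which it lies over the
support of $\phi_i$.

We claim that there is $C_0$ with the following property. Put
$\eta:=C_0D/\Lambda$. At any point where $t\leq t_1+2$ and
$\max_iu_i\geq-5D$,
\begin{equation}\label{discr}
|u_i-u_j|\leq\eta,\qquad\text{and, in case (iii),}\qquad
|\xi_i-\xi_j|^2\leq C\eta .
\end{equation}
Indeed, take a chart in which $u_i\geq-5D$, and centre it at this point. The
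function $\psi:=u+Ce^{t_1}|z|^2$ satisfies $dd^c\psi\geq\Xi$, and
$\psi\leq C$ on the ball of radius $R:=e^{-t_1/2}$. Its supremum $m(r)$ over
the ball $B_r$ is an increasing convex function of $\log r$. Since
$m(\epsilon)\geq-5D$ and $\log(R/\epsilon)=\Lambda/2n$, we get
$m(3r)-m(r)\leq CD/\Lambda$ when $r$ is a fixed large multiple of $\epsilon$.
Apply the sub-mean value inequality on the ball of radius $2r$ centred at a
maximum point of $\psi|_{\bar B_r}$. We find that the mean value of
$|m(3r)-\psi|$ on $B_r$ is at most $CD/\Lambda$. On this ball
$|\psi-u|\leq C\epsilon^{1/n}$, and each $u_j$ is an average of $u$ over
$B_{r/2}$ with density $O(r^{-2n})$. This gives the first inequality.
Integrating $dd^c\psi$ against a cut-off function, we also see that the mass
of $\Xi$ on $B_{r/2}$ is at most $C\eta\,r^{2n-2}$. The same bound then holds
for $\int_{B_{r/2}}|d\xi|_0^2$, and the Poincar\'e inequality gives the second
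inequality.

\step2 We glue the functions $u_i$ by putting
\[
v:=\eta\log\sum\phi_i^2e^{u_i/\eta},\qquad e_i:=e^{(u_i-v)/\eta},\qquad
p_i:=\phi_i^2e_i .
\]
Then $v$ is smooth, $\min u_i\leq v\leq\max u_i\leq0$, and $\sum p_i=1$.
Consider the set $G:=\{v>-5D,\ t<t_1+2\}$. There $e^{-1}\leq e_i\leq e$ by
\eqref{discr}. We claim that on $G$
\begin{equation}\label{glue}
dd^cv\geq\sum p_i\,dd^cu_i-C\min(\eta,Z)\,\omega_0,\qquad |dv|_0\leq CZ,
\end{equation}
where $Z:=\sum(|u_i|+|du_i|_0)$. By the convexity of the function
$\log\sum e^{y_i}$, we have
$dd^cv\geq\sum p_i\,dd^c(u_i+2\eta\log\phi_i)$ on a dense open set. Since
$\phi_i^2\,dd^c\log\phi_i$ is bounded, this gives the bound with $\eta$. For
the bound with $Z$, put $\vartheta:=\sum e_i\,d(\phi_i^2)$. Differentiating
twice, we obtain $dv=\sum p_i\,du_i+\eta\vartheta$ and
\[
dd^cv\geq\sum p_i\,dd^cu_i+\eta\sum e_i\,dd^c(\phi_i^2)
-\eta\,\vartheta\wedge\vartheta^c-C\sum|du_i|_0\;\omega_0 .
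\]
Since $\sum\phi_i^2=1$, we can replace $e_i$ by $e_i-1$ in $\vartheta$ and in
the second sum. It remains to note that $\eta|e_i-1|\leq C|u_i-v|\leq CZ$.

\step3 Define a function $k$ on $(-\infty,0]$ by $k(0)=0$, $k'(y)=0$ for
$y\leq-4$, and $k'(y)=\frac18e^{-1/(y+4)}$ for $y>-4$. It is smooth and
convex, with $0\leq k'\leq\frac18$ and $(k')^2\leq Ck''$. Put
\[
\zeta_1:=\zeta(t-t_1-1),\qquad U:=\zeta_1^2\,D\,k(v/D),\qquad
\chi:=\zeta_1^2\;\zeta(3+v/D).
\]
There is $t_0$, independent of $\epsilon$, such that $v\leq-5D$ for
$t\leq t_0$. Thus $U$ is constant for $t\leq t_0$, while
$\eta\,\omega_0=o(1)\,\omega$ for $t\geq t_0$. We have
\[
dd^cU=\zeta_1^2\Big(k'\,dd^cv+\frac{k''}D\,dv\wedge d^cv\Big)+Y,
\]
where $Y$ collects the terms which contain derivatives of $\zeta_1$. The form
$Y$ is supported in $\{t_1+1\leq t\leq t_1+2\}$, where
$D\,\omega_0=o(1)\,\omega$. It satisfies
\[
Y\geq-CZ\,\omega_0,\qquad
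Y\geq-\frac{\zeta_1^2k''}{2D}\,dv\wedge d^cv-CD\,\omega_0 .
\]
Also, $dd^cu_i\geq\Xi_i-(3+o(1))\,\omega$. Using \eqref{glue} with $\eta$ and
the second bound for $Y$, we obtain, for small $\epsilon$,
\begin{equation}\label{lower}
\omega_U\geq\frac12\,\omega+\zeta_1^2\,k'\sum p_i\,\Xi_i
+\frac{\zeta_1^2k''}{2D}\,dv\wedge d^cv .
\end{equation}
In particular, $U$ is admissible. Using \eqref{glue} with $Z$ and the first
bound for $Y$, we obtain $dd^cU\geq-C(\sum b_i+e^{-t}Z)\,\omega$. By the
interior $W^{1,1}$-estimate for subsolutions, the integral of $|du|_0$ over a
plaque is bounded by $C$ times the integral of $|u|+e^tb$ over a larger one.
Hence $\int_{\{t\geq0\}}\rho\,e^{-t}Z\,\omega^n\leq CK$. Since
$|U|\leq|v|\leq\sum|u_i|$, this gives $N(U)\leq C$.

On $S$ we have $v\leq-2D$, so $\int_S\rho^{3/2}\omega^n\leq CK$. Since
$k''\geq c$ on $[-3,-2]$, the inequality \eqref{lower} gives
$|d\chi|_U\leq CD^{-1/2}+Ce^{-t_1/2}$. This proves (i).

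\step4 By \eqref{lower},
\begin{equation}\label{lower2}
\omega_U\geq\frac12\,\omega+c\sum\phi_i^2\,\Xi_i\qquad
\text{on }\{v\geq-3D,\ t\leq t_1+1\}.
\end{equation}
In case (ii), the function $v$ converges locally in measure to the original
$u$. The forms $\Xi_i$ dominate mollifications of $\sigma$, which converge to
$\sigma$ in $L^1_{loc}$. This proves (ii).

In case (iii), put $\hat\xi:=\sum\phi_i^2\xi_i$ and
$\xi':=\zeta(t-t_1)\,\hat\xi$. Then
$\int|d\xi'|^2\omega^n\leq C\|\xi\|_H^2$. Consider a point of $S$ with
$t\leq t_1+1$. There $-3D\leq v\leq-2D$ and $t\geq t_0$. By \eqref{discr},
the form $a+d\hat\xi$ differs by $o(1)$ from $\sum\phi_i^2\alpha_i$, where
$\alpha_i$ is the convolution of $\alpha$. By convexity,
$\alpha_i\wedge\alpha_i^c\leq K\,\Xi_i$, so \eqref{lower2} gives
$|a+d\hat\xi|_U\leq C$.

For $t\geq t_1$ the form $a$ itself is bounded, and it remains to bound
$\hat\xi\,d\zeta(t-t_1)$. After the convolution in $t$, the $W^{1,2}$-norm of
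$\xi$ on a plaque, with respect to $\omega_0$, is at most
$C\epsilon^{-1/2}e^{(1-n)t/2}$. The Sobolev embedding
$W^{1,2}\subset L^{2n/(n-1)}$ and the choice of $t_1$ give, for $t\geq t_1$,
\[
|\xi_i|\leq C\epsilon^{1/2-n}e^{(1-n)t/2}\leq Ce^{t/2}.
\]
Since $|dt|\leq Ce^{-t/2}$, this proves (iii). \done

\section{Uniform estimates for cohomology classes}\label{estimates}

For an admissible function $u$, put
\[
E_u:=\{t\leq1\}\cup\{|dd^cu|>1\}.
\]
Outside $E_u$ the metrics $\omega$ and $\omega_u$ are uniformly equivalent.
By \eqref{hess},
\begin{equation}\label{Eu}
\int_{E_u}\rho\,\omega^n+\int\rho\,|dd^cu|\,\omega^n\leq C(1+N(u)).
\end{equation}

\subsection{$L^2$-estimate for 1-forms}

\begin{definition}
A closed real 1-form $a$ on $M$ is {\bf harmonic on the covering} if
$da^c\wedge\omega_0^{n-1}=0$.
\end{definition}

\begin{remark}\label{harm}
By \eqref{gaud}, $\int_Md\theta^c\wedge\omega_0^{n-1}\neq0$. Therefore any
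class in $H^1(M,\R)$, after adding a suitable multiple of $[\theta]$, is
represented by a form which is harmonic on the covering.
\end{remark}

\begin{proposition}\label{one}
Let $a$ be harmonic on the covering. For any admissible $u$ there is
$\xi\in\cD$ such that
\[
\int_{E_u}|a+d\xi|_u^2\,\omega_u^n+\|\xi\|_H^2\leq C(1+N(u)).
\]
\end{proposition}

\pstep For $r\in[0,1]$ and $\xi\in\cD$, let $Q_r(\xi)$ be the integral of
\[
I_r(\xi):=d\xi\wedge d^c\xi\wedge\omega_{ru}^{n-1}
+(2d\xi+a)\wedge a^c\wedge(\omega_{ru}^{n-1}-\omega^{n-1}),
\]
where $\omega_{ru}=\omega+r\,dd^cu$. The form
$da^c\wedge\omega_{ru}^{n-1}$ has compact support. By Lemma \ref{poisson},
there is $\xi_r\in\cD$ such that $\alpha_r:=a+d\xi_r$ satisfies
$d\alpha_r^c\wedge\omega_{ru}^{n-1}=0$. This is the Euler--Lagrange equation
of the convex functional $Q_r$, so $\xi_r$ is a minimizer. Put
$e(r):=Q_r(\xi_r)$; then $e(0)=0$. For fixed $u$ the functionals $Q_r$ are
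uniformly coercive, hence $e$ is Lipschitz. Since $e(r')\leq Q_{r'}(\xi_r)$,
at each point of differentiability we have
\begin{align*}
e'(r)&=(n-1)\int\alpha_r\wedge\alpha_r^c\wedge dd^cu\wedge\omega_{ru}^{n-2}\\
&=-(n-1)\int u\,(d\alpha_r^c)^2\wedge\omega_{ru}^{n-2}.
\end{align*}
Here we used the identity $dd^c(\alpha\wedge\alpha^c)=-(d\alpha^c)^2$ for
closed $\alpha$. The boundary terms are $O(e^{(n-2)t})$ as $t\to-\infty$, and
they disappear because $n\geq3$. The real $(1,1)$-form $d\alpha_r^c$ is
primitive for $\omega_{ru}$, so
$(d\alpha_r^c)^2\wedge\omega_{ru}^{n-2}\leq0$. Since $u\leq0$, we get
$e'(r)\leq0$. Thus $\xi:=\xi_1$ satisfies $\int I_1(\xi)\leq0$.

\step2 Outside $E_u$ the definition of $I_1$ gives
\[
I_1(\xi)\geq\big(c\,|d\xi|^2-C|a|^2|dd^cu|\big)\,\omega^n .
\]
On $E_u$ we put $\alpha:=a+d\xi$ and use $\omega\leq2\omega_u$:
\begin{align*}
I_1(\xi)&=\alpha\wedge\alpha^c\wedge\omega_u^{n-1}
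-(2\alpha-a)\wedge a^c\wedge\omega^{n-1}\\
&\geq c\,|\alpha|_u^2\,\omega_u^n-C|a|^2\omega^n .
\end{align*}
The form $|a|^2\omega^n$ is integrable on $\{t\leq1\}$, and $|a|^2\leq C\rho$
on $\{t\geq1\}$. By \eqref{Eu}, the negative terms contribute at most
$C(1+N(u))$. This bounds $\int_{E_u}|\alpha|_u^2\,\omega_u^n$. Since
$|\alpha|^2\omega^n\leq C|\alpha|_u^2\,\omega_u^n$, it also bounds
$\int|d\xi|^2\omega^n$. Lemma \ref{hardy} (i) finishes the proof. \done

\subsection{$L^2$-estimate for $(1,1)$-forms}

A form on $X$ is called {\bf polynomial} if it is a finite sum
$\sum t^jx_j$, where $x_j$ are smooth forms on $M$.

\begin{proposition}\label{two}
Let $x$ be a closed real polynomial $(1,1)$-form. For any admissible $u$
there is $\gamma\in\cD$ such that, for every measurable $S\subset X$,
\[
\int_S|x+dd^c\gamma|_u^2\,\omega_u^n
\leq C\Big(1+N(u)+\int_S\rho^{3/2}\omega^n\Big).
\]
\end{proposition}

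\pstep Note that $|x|^2\omega^n$ is integrable on $\{t\leq1\}$, because
$n\geq3$, and that $|x|^2\leq C\rho^{3/2}$ on $\{t\geq0\}$. By
Lemma \ref{poisson}, there are $\gamma,\phi\in\cD$ such that
\[
(x+dd^c\gamma)\wedge\omega_u^{n-1}=x\wedge\omega^{n-1},\qquad
dd^c\phi\wedge\omega^{n-1}=dd^c\zeta\wedge x\wedge\omega^{n-2}.
\]
The function $\phi$ does not depend on $u$. Put
\[
g:=dd^c\gamma,\qquad x_u:=x+g,\qquad
y:=(1-\zeta)\,x\wedge\omega^{n-2}+\phi\,\omega^{n-1}.
\]
Then $dd^cy=0$ and $|y|^2\leq C\rho$. Each of the three forms
\[
x_u^2\wedge(\omega_u^{n-2}-\omega^{n-2}),\qquad
(x_u^2-x^2)\wedge\omega^{n-2},\qquad g\wedge y
\]
has integral zero. For the first one this holds because $d^cu$ has compact
support. For the other two, the integrands and the boundary terms are
$O(e^{-|t|/2})$ in the $\omega_0$-norm. Therefore $\int I=0$, where
\[
I:=-x_u^2\wedge\omega_u^{n-2}+x^2\wedge\omega^{n-2}+2\,g\wedge y .
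\]

\step2 For any real $(1,1)$-form $z$, the pointwise Hodge--Riemann relations
give
\begin{equation}\label{HR}
-z^2\wedge\omega_u^{n-2}\geq\Big(c\,|z|_u^2
-C\Big(\frac{z\wedge\omega_u^{n-1}}{\omega_u^n}\Big)^2\Big)\,\omega_u^n .
\end{equation}
Outside $E_u$ we have $\zeta=0$, and
\[
I=-g^2\wedge\omega_u^{n-2}-(2g+x)\wedge x\wedge(\omega_u^{n-2}-\omega^{n-2})
+2\phi\,g\wedge\omega^{n-1}.
\]
Since $g\wedge\omega_u^{n-1}=-x\wedge(\omega_u^{n-1}-\omega^{n-1})$, the
inequality \eqref{HR} for $z=g$ gives there
\[
I\geq\big(c\,|g|^2-C|x|^2|dd^cu|-C\phi^2\big)\,\omega^n .
\]

On $E_u$, let $\lambda$ be the largest eigenvalue of $\omega_u$ with respect
to $\omega$. Then $|x_u|\leq C\lambda|x_u|_u$ and
$\lambda\,\omega^n\leq C\omega_u^n$. Hence, for any $\delta>0$,
\[
|x_u\wedge y|\leq\delta\,|x_u|_u^2\,\omega_u^n
+C\delta^{-1}\lambda\,|y|^2\omega^n .
\]
Now write $g\wedge y=x_u\wedge y-x\wedge y$ and use \eqref{HR} for $z=x_u$.
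We obtain on $E_u$
\[
I\geq c\,|x_u|_u^2\,\omega_u^n-C\big(|x|^2+\rho+\rho\,|dd^cu|\big)\,\omega^n .
\]

The form $\phi^2\omega^n$ is integrable, because $n\geq3$. So $\int I=0$ and
\eqref{Eu} imply
\[
\int_{E_u}|x_u|_u^2\,\omega_u^n+\int_{X\setminus E_u}|g|^2\omega^n
\leq C(1+N(u)).
\]
Finally, on $S\setminus E_u$ we have
$|x_u|_u^2\,\omega_u^n\leq C(|g|^2+\rho^{3/2})\,\omega^n$. \done

\subsection{A pointwise estimate for 1-forms}

Proposition \ref{one} holds for all metrics of bounded size, and we are free
to prescribe a lower bound for their volume forms. This converts the
$L^2$-estimate into a pointwise estimate for a single singular metric.

\begin{proposition}\label{point}
Let $a$ be harmonic on the covering. There are a weak potential $u$ of finite
size, with $\omega_u\geq\frac12\omega$, and a function $\xi\in H$, such that
$\alpha:=a+d\xi$ satisfies
\[
\omega_u\geq c\;\alpha\wedge\alpha^c
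\]
on the whole of $X$, in the sense of currents.
\end{proposition}

\pstep There is a constant $K$ with the following property. Let $\mu\geq0$ be
an integrable $(n,n)$-form with compact support, $\int\mu\leq1$. Then there is
an admissible $U$ with $N(U)\leq K$ such that $\omega_U^n\geq c\,\mu$ outside
a set of arbitrarily small measure.

Indeed, choose a smooth compactly supported $\mu'\geq 0$ with
$\int\mu'\leq1$ such that $\mu'\geq\mu/2$ outside a set of small measure.
Apply Lemma \ref{MA} to $\mu'$, with $5D$ in place of $D$. The resulting
function $u$ has bounded size, so the measure of $\{u\leq-D\}$ within the
support of $\mu$ tends to zero as $D\to\infty$. It remains to apply
Lemma \ref{reg} (i) and (ii).

\step2 Let $\mathcal U$ be the closure, in the space of distributions, of the
set of admissible functions of size at most $K$. It is convex and compact. Its
elements are weak potentials of size at most $K$, with
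$\omega_u\geq\frac12\omega$. Let $\mathcal B\subset H$ be a closed ball which
contains the functions $\xi$ of Proposition \ref{one} for all admissible
functions of size at most $K$. It is weakly compact.

Fix a smooth compactly supported positive $(n-1,n-1)$-form $T$ on $X$. Let
$\xi_T$ minimize $\int T\wedge\alpha\wedge\alpha^c$ over all
$\alpha=a+d\xi$ with $\xi\in\mathcal B$. Put
\[
\alpha_T:=a+d\xi_T,\qquad\mu:=T\wedge\alpha_T\wedge\alpha_T^c,\qquad
m:=\int\mu .
\]
We claim that
\begin{equation}\label{test}
\int T\wedge\omega_U\geq c\,m\quad\text{for some }U\in\mathcal U,
\end{equation}
where $c$ does not depend on $T$.

We may assume that $m>0$. Step 1 gives an admissible $U\in\mathcal U$ with
$\mu\leq Cm\,\omega_U^n$ outside a set $B$ of small measure. Let
$\alpha=a+d\xi$ be given by Proposition \ref{one} for $U$. Outside $E_U$ we
have $|\alpha|_U^2\leq C(1+|d\xi|^2)$. Therefore
\[
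\int_{X\setminus B}|\alpha|_U^2\;\mu\leq Cm .
\]
Since $\xi\in\mathcal B$, the minimality of $\xi_T$ gives
$m\leq\int T\wedge\alpha\wedge\alpha_T^c$. The $L^2$-norm of $\alpha$ on the
support of $T$ is bounded independently of $B$. So the part of this integral
over $B$ is less than $m/2$, once $B$ is small enough. On $X\setminus B$ we
use the pointwise Cauchy--Schwarz inequality
\[
|T\wedge\alpha\wedge\alpha_T^c|
\leq(T\wedge\alpha\wedge\alpha^c)^{1/2}\mu^{1/2}
\leq C|\alpha|_U\,(T\wedge\omega_U)^{1/2}\mu^{1/2}.
\]
It gives $m/2\leq C\,m^{1/2}\big(\int T\wedge\omega_U\big)^{1/2}$, which is
\eqref{test}.

\step3 Consider the function
\[
\Phi(u,\xi;T):=\int T\wedge\big(\omega_u-c\,(a+d\xi)\wedge(a+d\xi)^c\big).
\]
It is linear in $T$. On the compact convex set
$\mathcal U\times\mathcal B$ it is concave and upper semicontinuous. By
\eqref{test}, its maximum on this set is non-negative for every $T$. The
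minimax theorem (\cite{Fa}) gives one pair $(u,\xi)$ such that
$\Phi(u,\xi;T)\geq0$ for all $T$. \done

\section{Vanishing of cup products}\label{products}

\subsection{Hodge components of 2-forms on a threefold}

Proposition \ref{two} applies to forms of type $(1,1)$. On a threefold, every
class of degree two splits into Hodge components, provided that we allow
polynomial coefficients.

\begin{lemma}\label{hodge}
Let $n=3$, and let $\kappa$ be a closed real 2-form on $M$. There is a real
polynomial 1-form $\nu$ such that all Hodge components of $\kappa+d\nu$ are
closed.
\end{lemma}

\pstep For $w\in\C$, a form of {\bf weight} $w$ is a form $e^{wt}v$, where
$v$ is a smooth form on $M$. The Dolbeault Laplacian $\Box$ of the K\"ahler
metric $\omega$ lowers the weight by one:
$\Box(e^{wt}v)=e^{(w-1)t}P_wv$. The operators $P_w$ are elliptic of index zero
and depend polynomially on $w$. By the analytic Fredholm theorem, if $P_w$ is
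invertible in some bidegree for one value of $w$, then its inverse is
meromorphic on $\C$. For functions, $P_{-1/2}$ is invertible (see the proof
of Lemma \ref{hardy}). Let us find such a value for $(0,1)$-forms.

Suppose that $w$ is real, and that $e^{wt}v\neq0$ is a $(0,1)$-form with
$\6(e^{wt}v)=0$. Its conjugate is holomorphic, so
$2w\,dd^ct+dd^c\log|v|_0^2\geq-C\omega_0$. Integrating over $M$ against
$\omega_0^2$ and using \eqref{gaud}, we find that $w\geq-C$. Thus the operator
$\6_w:=e^{-wt}\6\,e^{wt}$ is injective on $(0,1)$-forms for some $w=w_0$. Its
symbol is injective. Applying the analytic Fredholm theorem to
$\6_{w_0}^*\6_w$, we see that $\6_w$ is injective for $w$ outside a discrete
set.

Choose such a $w$ with $\operatorname{Re}w=-\frac12$. For a $(0,1)$-form
$\beta$ of this weight, the forms $\langle\Box\beta,\beta\rangle\,\omega^3$,
$|d\beta|^2\omega^3$ and $|d^*\beta|^2\omega^3$ do not depend on $t$, and we
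can integrate by parts on $M$. The K\"ahler identity gives
\[
2\int_M\langle\Box\beta,\beta\rangle\,\omega^3
=\int_M\big(|d\beta|^2+|d^*\beta|^2\big)\,\omega^3 .
\]
So $\Box\beta=0$ implies $\6\beta=0$, hence $\beta=0$, and $P_w$ is
invertible.

\step2 By Step 1, there is a meromorphic family $\nu_w$ of $(0,1)$-forms of
weight $w$ such that
\[
\Box\nu_w=-\bar\6^*(e^{wt}\kappa^{0,2}).
\]
The function $\bar\6^*\nu_w$ is harmonic of weight $w-1$, so it vanishes for
generic $w$, hence identically. Therefore
$\beta_w:=e^{wt}\kappa^{0,2}+\bar\6\nu_w$ satisfies
\[
\bar\6^*\beta_w=0,\qquad\bar\6\beta_w=w\,e^{wt}\,\bar\6t\wedge\kappa^{0,2}.
\]
By the K\"ahler identities, the first equation says that the $(1,2)$-form
$\6\beta_w$ is primitive.

If $w$ is purely imaginary, then $\beta_w\wedge d\overline{\beta_w}$ is a
5-form on $M$. Since $n=3$, we get
$\int_Md\beta_w\wedge d\overline{\beta_w}=0$. The Hodge--Riemann relations
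then give
\[
\|\6\beta_w\|_{L^2(M)}=\|\bar\6\beta_w\|_{L^2(M)}=O(|w|).
\]
It follows that the meromorphic family $d\beta_w$ has no pole at $w=0$ and
vanishes there.

Let $\nu_0$ be the constant term of the Laurent expansion of $\nu_w$ at
$w=0$. It is a polynomial $(0,1)$-form, and we have shown that
$\kappa^{0,2}+\bar\6\nu_0$ is closed. Put $\nu:=\nu_0+\bar\nu_0$. Then the
$(0,2)$- and $(2,0)$-components of $\kappa+d\nu$ are closed, and so is the
remaining one. \done

\subsection{Proof of the main theorems}

The results of Sections \ref{deep} and \ref{estimates} combine as follows.

\begin{proposition}\label{metric}
Let $a_1,\dots,a_m$ be harmonic on the covering. There is a constant $C$ with
the following property. For every $D\geq1$ there are an admissible function
$U$, a smooth function $\chi$ equal to $1$ for $t\ll0$ and to $0$ for
$t\gg0$, and smooth forms $\alpha_j=a_j+d\xi_j$, such that
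\[
N(U)\leq C,\qquad\int_S\rho^{3/2}\omega^n\leq C,\qquad
\int|d\xi_j|^2\omega^n\leq C,
\]
where $S=\{d\chi\neq0\}$, and
\[
|d\chi|_U\leq CD^{-1/2},\qquad|\alpha_j|_U\leq C\quad\text{on }S .
\]
\end{proposition}

\pf Let $u_j$ be the weak potential given by Proposition \ref{point} for
$a_j$. It does not depend on $D$. Let $u_0$ be given by Lemma \ref{MA}, with
$\mu=0$ and $5D$ in place of $D$. Then $u:=u_0+\frac1m\sum_{j=1}^mu_j$ is a
weak potential whose size is bounded independently of $D$. It satisfies
$u\leq-5D$ for $t\ll0$, and $2\omega+dd^cu\geq\frac1m\omega_{u_j}$ for each
$j$. Now apply Lemma \ref{reg} (i) and (iii). \done

Let $\chi$ be as in this proposition. Let $P$ be a product of closed forms on
$M$, of total degree $2n-1$, and let $P'$ be obtained from $P$ by adding to
each factor a form which is exact on $X$. Both $d\chi$ and $\chi-\zeta$ have
compact support, and $d\zeta=-\zeta'(t)\,\theta$. By Stokes' formula,
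\begin{equation}\label{flux}
\int d\chi\wedge P'=\int d\chi\wedge P=\int d\zeta\wedge P
=\int_M\theta\wedge P .
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{main}: }
By Poincar\'e duality and polarization, it suffices to show that
$\int_M\theta\wedge a\wedge\kappa^2=0$ for all closed real forms $a$ and
$\kappa$ of degrees one and two. By Remark \ref{harm}, we may assume that $a$
is harmonic on the covering. By Lemma \ref{hodge},
\[
\kappa+d\nu=x+\beta+\bar\beta,
\]
where $x$ and $\beta$ are closed polynomial forms of types $(1,1)$ and
$(2,0)$. Given $D$, take $U$, $\chi$, $S$ and $\alpha=a+d\xi$ from
Proposition \ref{metric}. The constants below do not depend on $D$.

Proposition \ref{two} gives $\gamma$ such that
$\int_S|x+dd^c\gamma|_U^2\,\omega_U^3\leq C$. The form
$|\beta|_U^2\,\omega_U^3$ is a constant multiple of
$\beta\wedge\bar\beta\wedge\omega_U$. Since $\beta$ is closed,
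\[
\int\zeta\,\beta\wedge\bar\beta\wedge\omega_U
=\int\zeta\,\beta\wedge\bar\beta\wedge\omega
+\int U\,dd^c\zeta\wedge\beta\wedge\bar\beta\leq C(1+N(U))\leq C .
\]
On $\{t\geq0\}$ we have
$\beta\wedge\bar\beta\wedge\omega_U\leq C\rho^{3/2}(1+|dd^cU|)\,\omega^3$, and
the integral of this form over $S$ is bounded by \eqref{hess}. Therefore the
form $\kappa':=\kappa+d\nu+dd^c\gamma$ satisfies
$\int_S|\kappa'|_U^2\,\omega_U^3\leq C$. By \eqref{flux},
\[
\Big|\int_M\theta\wedge a\wedge\kappa^2\Big|
\leq C\int_S|d\chi|_U\,|\alpha|_U\,|\kappa'|_U^2\;\omega_U^3\leq CD^{-1/2}.
\]
Letting $D\to\infty$, we obtain the theorem. \done

\noindent{\bf Proof of Theorem \ref{general}: }
Represent $P$ by $f_1\wedge f_2\wedge a_1\wedge\dots\wedge a_m$, where the
$a_j$ are 1-forms, and each $f_i$ is a closed real 1-form or $(1,1)$-form. By
Remark \ref{harm}, we may assume that all these 1-forms are harmonic on the
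covering. Apply Proposition \ref{metric} to $a_1,\dots,a_m$. Let $f_i'$ be the
form obtained from $f_i$ by applying Proposition \ref{one} or
Proposition \ref{two} to the function $U$. We claim that
\begin{equation}\label{last}
\int_S|f_i'|_U^2\prod_j|\alpha_j|_U\;\omega_U^n\leq C .
\end{equation}
If $f_i$ is a $(1,1)$-form, this follows from Proposition \ref{two}. If $f_i$
is a 1-form, then $m\geq2n-4\geq2$, and $f_i'=f_i+d\xi$ with
$\|\xi\|_H\leq C$. The integral over $S\cap E_U$ is bounded by
Proposition \ref{one}. On $S\setminus E_U$ the integrand is at most
\[
C\big(|d\xi|^2+\rho\,|\alpha_1||\alpha_2|\big)\,\omega^n
\leq C\big(|d\xi|^2+|d\xi_1|^2+|d\xi_2|^2+\rho^2\big)\,\omega^n,
\]
and its integral is also bounded. This proves \eqref{last}. By \eqref{flux}
and the Cauchy--Schwarz inequality,
$|\int_M\theta\wedge P|\leq CD^{-1/2}$ for all $D$. Hence
$[\theta]\cup P=0$. \done

\end{document}
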